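\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\xZ{\mathbb{Z}}
\def\xC{\mathbb{C}}
\def\xR{\mathbb{R}}
\def\xT{\mathbb{T}}
\def\xP{\mathbb{P}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{Id}}
\def\RCM{\mathcal{R}_{\mathrm{CM}}}
\def\fO{\mathfrak{O}}
\def\fS{\mathfrak{S}}
\def\fD{\mathfrak{D}}
\def\fF{\mathfrak{F}}
\def\sM{\mathsf{M}}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\diag}{diag}

\title[Quasiperiodic Solutions of Hyperbolic Systems]{Exact Measure Asymptotics and Obstructions for Quasiperiodic Solutions of Hyperbolic Systems}
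\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard and Shao constructed quasiperiodic solutions of reversible quasilinear hyperbolic systems with scalar principal part, for all frequencies outside a set of measure $O(\eps^a)$, $a<1/3$. We determine the excluded measure to leading order. Smooth solutions exist outside a set of measure $O(\eps)$. For normalized solutions obeying a prescribed bound, the excluded measure is $\kappa\eps+o(\eps)$, where $\kappa$ is an explicit sum over the simple resonances. No nondegeneracy is assumed. For scalar conservation laws, such as the forced Burgers equation, the formula holds without any bound on the solution. We then show that the existence theorem does not extend to symmetric hyperbolic systems on any torus of dimension $n\geq2$. For $n\geq3$ it fails for every noncommuting family of constant symmetric matrices. For $n=2$ it fails for a skew-adjoint system with constant characteristic speeds.
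\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results and Organization of the Paper}
This paper studies the set of frequencies $\omega\in\xR^n$ for which the quasilinear hyperbolic system
\begin{equation}\label{EQ}
\big(\omega+\eps X(x,u)\big)\cdot\nabla_xu+\eps F(x,u)=\eps f(x),
\qquad u:\xT^n\to\xR^N,
\end{equation}
can be solved. Here $\xT=\xR/2\pi\xZ$ and $\eps>0$. The functions $X(x,z)\in\xR^n$ and $F(x,z),f(x)\in\xR^N$ are smooth, $X$ is even in $x$, and $F,f$ are odd in $x$. We put $G=f-F$. Alazard and Shao \cite[Theorem 1.1]{AS2024} proved that for small $\eps$ there is an even $H^s$ solution for all $\omega\in\bar B(0,R)$ outside a set of measure at most $C_{n,a}R^n\eps^a$, for any $a<1/3$. We ask what the true size of the excluded set is, and whether the principal part has to be scalar.

All solutions of (\ref{EQ}) will be normalized by $u(0)=0$. Write $\mathcal V_u=\omega+\eps X(x,u(x))$ for the characteristic field. We call $u$ a \emph{KAM solution} if it is $C^\infty$ and even, and $\mathcal V_u$ is smoothly conjugate to a constant Diophantine field. For $1<M<\infty$, we call a solution \emph{$M$-regular} if it is $M$-Lipschitz and $\operatorname{div}(\rho\mathcal V_u)=0$ for some measurable $\rho$ with $1\leq\rho\leq M$. Every KAM solution is $M$-regular for some $M$. Set
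$$
\begin{aligned}
\fO^M_\eps&=\{\omega:\text{(\ref{EQ}) has an $M$-regular KAM solution}\},&
\fO^\infty_\eps&=\{\omega:\text{it has a KAM solution}\},\\
\fS^M_\eps&=\{\omega:\text{(\ref{EQ}) has an $M$-regular solution}\},&
\fS^\infty_\eps&=\{\omega:\text{it has a Lipschitz solution}\}.
\end{aligned}
$$
Thus $\fO^M_\eps\subset\fS^M_\eps$. These sets are projections of Borel subsets of Polish spaces, so they are Lebesgue measurable.

Let $\xP$ be the set of primitive vectors of $\xZ^n$ whose first nonzero entry is positive. For $k\in\xP$ and a function $h(x,z)$, let $h_k(\theta,z)$ be the mean of $h(\cdot,z)$ over the subtorus $\{k\cdot x=\theta\}$. With $a_k=k\cdot X_k$ and a parameter $\delta\in\xR$, consider the ordinary differential equation
\begin{equation}\label{ResODE}
\big(\delta+a_k(\theta,v)\big)v'=G_k(\theta,v),\qquad v(0)=0.
\end{equation}
If it has a solution $v\in C^1(\xT,\xR^N)$ for which $c(\theta)=\delta+a_k(\theta,v(\theta))$ never vanishes, then this solution is unique, and we set
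$$
m_k(\delta)=\max\Big(|k|\max|v'|,\ \frac{\max|c|}{\min|c|}\Big).
$$
Otherwise we set $m_k(\delta)=\infty$. Let $w_k(M)=|\{\delta:m_k(\delta)>M\}|$ for $M<\infty$, and $w_k(\infty)=|\{\delta:m_k(\delta)=\infty\}|$. Denoting by $\mathsf v_{n-1}$ the volume of the unit ball of $\xR^{n-1}$, define
$$
\kappa_M=\mathsf v_{n-1}\sum_{k\in\xP}\frac{w_k(M)}{|k|}.
$$

\begin{theorem}\label{Main}
Let $n,N\geq1$, and let $X,F,f$ be as above.
\begin{enumerate}
\item For every $M>1$ the constant $\kappa_M$ is finite, and there is $C=C(M,X,F,f)$ such that
$$
|\bar B(0,R)\setminus\fO^M_\eps|\leq CR^{n-1}\eps\qquad\text{for all }\eps,R>0.
$$
\item For all but countably many $M\in(1,\infty)$, and for every $R>0$,
\begin{equation}\label{Law}
\lim_{\eps\to0}\frac{|\bar B(0,R)\setminus\fO^M_\eps|}{\eps}
=\lim_{\eps\to0}\frac{|\bar B(0,R)\setminus\fS^M_\eps|}{\eps}
=\kappa_MR^{n-1}.
\end{equation}
\item One always has $\limsup_{\eps\to0}\eps^{-1}|\bar B(0,R)\setminus\fO^\infty_\eps|\leq\kappa_\infty R^{n-1}$. For scalar conservation laws, that is, when $N=1$, $F=0$ and $X=X(z)$, formula (\ref{Law}) also holds for $M=\infty$.
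\end{enumerate}
\end{theorem}

For the Burgers equation the constant has a closed form.

\begin{corollary}\label{Burgers}
Let $n\geq2$ and let $f:\xT^{n-1}\times\xT\to\xR$ be smooth and odd. Consider the set of $(\omega',c)\in\bar B(0,R)$ for which
$$
\partial_tu+u\partial_yu=\eps^2f(\omega't,y),\qquad u(0,0)=c,
$$
has no solution $u=\mathsf u(\omega't,y)$ with $\mathsf u\in C^1(\xT^n)$. The measure of this set is
$$
2\mathsf v_{n-1}R^{n-1}\eps\sum_{k\in\xP}\frac1{|k|}\Big(\max_\theta\Big[-2k_n\int_0^\theta f_k\Big]\Big)^{1/2}+o(\eps).
$$
The same is true with $C^\infty$ in place of $C^1$.
\end{corollary}
\begin{proof}
For rationally independent $\omega'$, the equation for $(\mathsf u-c)/\eps$ is (\ref{EQ}) with $\omega=(\omega',c)$, $X=(0,\dots,0,z)$ and $F=0$. Equation (\ref{ResODE}) gives $(\delta+k_nv)^2=\delta^2+2k_n\int_0^\theta f_k$, and $m_k(\delta)<\infty$ exactly when the right-hand side is positive for all $\theta$. Now apply Theorem \ref{Main}(3).
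\end{proof}

\begin{remark}
Any other value of $u(0)$ can be prescribed by translating $z$. The order $R^{n-1}\eps$ is optimal even without a normalization. Indeed, take $N=1$, $X=(\cos x_1,0,\dots,0)$, $F=0$ and $f=\sin x_1$. The mean $\bar u$ of a solution over $x_2,\dots,x_n$ satisfies $(\omega_1+\eps\cos x_1)\bar u'=\eps\sin x_1$, which has no Lipschitz solution for $|\omega_1|<\eps$. The same $X$ with $F=f=0$ has $\kappa_\infty>0$ and $\fS^\infty_\eps=\xR^n$. So (\ref{Law}) cannot hold with $M=\infty$ for all data.
\end{remark}

It is natural to hope for an existence theorem of the same kind for all symmetric hyperbolic systems. Our second result disproves this on every torus of dimension at least two, already for linear systems
\begin{equation}\label{SYS}
\omega\cdot\nabla_xu+\eps\sum_{l=1}^nA_l(x)\partial_lu+\eps B(x)u=\eps f(x).
\end{equation}
Here all coefficients are smooth and real, the matrices $A_l$ are symmetric and even, and $B,f$ are odd. The only hypothesis of \cite{AS2024} that has been dropped is that the $A_l$ be scalar.

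\begin{theorem}\label{Fail}
(1) Let $n\geq3$ and $N\geq2$. There are smooth odd functions $b:\xT^n\to\xR$ and $f:\xT^n\to\xR^N$ with the following property. Let $A_1,\dots,A_n$ be any constant symmetric matrices that do not all commute, and let $B=bI_N$. Then for every $\omega$ outside a finite union of hyperplanes there is $\eps_0>0$ such that (\ref{SYS}) has no distribution solution for $0<\eps<\eps_0$.

(2) Let $n=2$ and $N\geq4$. There are a smooth even symmetric matrix $A_2$ and a smooth odd $f$ such that (\ref{SYS}), with $A_1=0$ and $B=\frac12\partial_2A_2$, has no $H^1$ solution for every $\eps>0$ and almost every $\omega$.
\end{theorem}

In both cases the proportion of solvable frequencies in a ball tends to $0$ as $\eps\to0$, whereas for (\ref{EQ}) it tends to $1$.

The paper has two independent parts. In Part \ref{Part1}, Section \ref{sec:2} recalls the paraproduct estimates and Section \ref{sec:3} constructs invariant tori. Section \ref{sec:4} analyzes one resonance, and Section \ref{sec:5} sums over the resonances to prove Theorem \ref{Main}. In Part \ref{Part2}, Sections \ref{sec:6} and \ref{sec:7} prove the two halves of Theorem \ref{Fail}. The next two subsections describe the ideas and the earlier work.

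\subsection{Invariant Tori and Simple Resonances}
Since the principal part of (\ref{EQ}) is scalar, its solutions are the invariant graphs of the reversible vector field
\begin{equation}\label{Char}
\dot x=\omega+\eps X(x,z),\qquad\dot z=\eps G(x,z).
\end{equation}
The problem thus belongs to the reversible KAM theory of Moser \cite{Moser1967}; see also \cite{Poschel1982,BHS}. A bound of order $\eps$ is what that theory leads one to expect, and the substance of Theorem \ref{Main} lies in items (2) and (3). We nevertheless prove the torus theorem that we need, because its constants must be independent of the length of the frequency vector. The proof follows the fixed point method of Alazard and Shao \cite{AS2023,AS2024}, with a triangular frame as in \cite{LGJV}. The straightening of $\mathcal V_u$ and the reduction of the matrix part, treated separately in \cite{FGMP,BM,AS2024}, are obtained here together with the solution.

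The strips $|k\cdot\omega|\lesssim\eps$ account for the excluded measure. In such a strip, averaging reduces (\ref{Char}) to a system in $(k\cdot x,z)$ with parameter $\delta=k\cdot\omega/\eps$. This reduction is classical \cite{AKN}. For Hamiltonian systems, Biasco and Chierchia give explicit upper bounds for the measure of the complement of the primary tori \cite{BC1}, and use averaging at simple resonances to construct secondary tori for generic potentials \cite{BC2}. For circle maps, Figueras, Haro and Luque \cite{FHL} give effective two-sided bounds at fixed coupling. We are not aware of an earlier asymptotic formula like (\ref{Law}).

Two observations allow us to treat arbitrary data. First, the frequency of the averaged system need not vary with $\delta$. We therefore keep $\delta$ fixed and use only the fast frequencies as parameters, which becomes possible after several averaging steps. Second, the averaged system may have complicated orbits. We do not classify them, but obtain the lower bound by compactness.

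\subsection{Beyond Scalar Principal Parts}
For (\ref{EQ}) all waves travel along the single field $\mathcal V_u$, and one Diophantine condition controls them. If $n\geq3$ and the $A_l$ do not commute, the group velocities form a continuum, which contains nearly resonant directions. Along such a direction an odd coefficient $b$ can amplify a wave for a long time and then damp it. This produces very accurate approximate solutions of the adjoint equation. We build them by the geometric optics of Lax \cite{Lax} and use them in the manner of H\"ormander's nonsolvability argument \cite{Hormander}.

For $n=2$ we use a different mechanism. The eigenbundles of $A_2$ are twisted, so that the frequency of a wave packet drifts linearly in time. The model for this construction is the adiabatic pump of Thouless \cite{Thouless}.

Theorem \ref{Fail} does not classify the admissible principal parts. It leaves open the case $n=2$, $N\in\{2,3\}$, and diagonal systems with several distinct speeds. For positive reducibility results with two speeds in one space dimension, see \cite{BFPT}.

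\part{The Measure of the Excluded Frequencies}\label{Part1}

\section{Review of Paradifferential Calculus}\label{sec:2}
We write $\|\cdot\|_t$ for the norm of $H^t(\xT^n)$ and $\Avg$ for the mean value. Fix an even $\psi\in C_0^\infty(\{|\xi|<1\})$ equal to $1$ on $\{|\xi|\leq1/2\}$. Put $S_j=\psi(2^{-j}D)$, so that $S_j=\Avg$ for $j\leq0$. With $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\geq1$, define
$$
T_au=\sum_{j\geq0}S_{j-3}a\,\Delta_ju,\qquad\RCM(a,b)=T_aT_b-T_{ab}.
$$
Matrices act from the left. The paraproduct obeys the Leibniz rule and has the same parity as the product. If $a$ is constant then $T_au=au$, and if $u$ is constant then $T_au=(\Avg a)u$.

The following estimates go back to Bony \cite{Bony}; see \cite[Chapter 2]{BCD}, \cite{Metivier}, and \cite[Section 3]{AS2023} for quantitative forms. We have simplified the indices using $H^{3n+1}\subset C^{2n+5/4}$.

\begin{proposition}\label{Para}
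Let $t>0$.
\begin{enumerate}
\item $\|T_au\|_t\lesssim_t|a|_{L^\infty}\|u\|_t$ and $\|au-T_au\|_t\lesssim_t\|a\|_t|u|_{L^\infty}$.
\item $\|\RCM(a,b)u\|_{t+2n+1}\lesssim_t\|a\|_{3n+1}\|b\|_{3n+1}\|u\|_t$.
\item Let $t\geq3n+1$, let $H(x,z)$ be smooth and let $u\in H^t$. Then $H(x,u)-T_{H'_z(x,u)}u\in H^{t+2n+1}$. If $\|u\|_t\leq1$ and $|u|_{L^\infty}\leq1/2$, its norm is at most a constant times the $C^r$ norm of $H$ on $\{|z|\leq1\}$, where $r$ and the constant depend only on $t$ and the dimensions.
\end{enumerate}
\end{proposition}

\section{Paradifferential Approach to Reversible Invariant Tori}\label{sec:3}
Let $\iota(x,z)=(-x,z)$ and $\partial_\alpha=\alpha\cdot\nabla_x$. A vector field $Z=(P,Q)$ on $\xT^n\times\xR^N$ is \emph{reversible} if $P$ is even and $Q$ is odd in $x$. We write $|Z|_r$ for its $C^r$ norm on $\{|z|\leq1\}$.

By an \emph{invariant torus} of a field $\mathcal X$ we mean a smooth map $K=(K_x,K_z):\xT^n\to\xT^n\times\xR^N$ with $K(0)=0$, $K(-x)=\iota K(x)$, and $\partial_\alpha K=\mathcal X\circ K$ for some Diophantine $\alpha$. If $K$ is an invariant torus of (\ref{Char}) and $K_x$ is a diffeomorphism, then
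\begin{equation}\label{Graph}
u=K_z\circ K_x^{-1}\text{ is a KAM solution, and }\rho=|\det\partial(K_x^{-1})|\text{ satisfies }\operatorname{div}(\rho\mathcal V_u)=0.
\end{equation}

\subsection{The Torus Theorem}
Let
$$
\fD=\{\alpha\in\xR^n:|\alpha\cdot k|\geq|k|^{-n}\text{ for all }k\in\xZ^n\setminus\{0\}\}.
$$
For $\alpha\in\fD$ and $g$ of mean zero we have $\|\partial_\alpha^{-1}g\|_t\leq\|g\|_{t+n}$.

\begin{theorem}\label{KAM}
There are constants $r,\eta_0,C_0>0$, depending only on $n$ and $N$, with the following properties. Let $\alpha\in\fD$, and let $Z$ be smooth and reversible on $\{|z|\leq1\}$ with $|Z|_r\leq\eta_0$.
\begin{enumerate}
\item There are $\lambda=\lambda(\alpha,Z)\in\xR^n$ and a smooth map $W=(p,q)$, with $p$ odd, $q$ even and $q(0)=0$, such that $K=(\Id+p,q)$ satisfies
\begin{equation}\label{Inv}
\partial_\alpha K=(\alpha-\lambda,0)+Z\circ K,\qquad|\lambda|+|W|_{C^1}\leq C_0|Z|_r.
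\end{equation}
\item For two such pairs $(\alpha_1,Z_1)$ and $(\alpha_2,Z_2)$,
\begin{equation}\label{Lip}
|\lambda(\alpha_1,Z_1)-\lambda(\alpha_2,Z_2)|\leq C_0\big(|Z_2|_r|\alpha_1-\alpha_2|+|Z_1-Z_2|_r\big).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Existence and Additional Regularity}
Put $s=5n+3$ and $s'=4n+1$. We add an unknown even $N\times N$ matrix $U=I_N+V$ and work in the convex set
$$
\mathcal B=\{(W,V):\ p\text{ odd},\ q\text{ and }V\text{ even},\ \|W\|_s+\|V\|_{s'}\leq\eta_1\}.
$$
The constants $\eta_1$ (small) and $r$ (large) depend only on $n$ and $N$, as do all implicit constants in this section.

\smallskip\noindent
\textbf{Step 1: Paralinearization.}

Evaluate the derivatives of $Z$ along $K$, and set
$$
J=I_n+\partial p,\qquad\mathcal A=DZ\circ K,\qquad\mathcal C=Q'_z-\partial q\,J^{-1}P'_z,\qquad\Theta=J^{-1}P'_zU,
$$
$$
\sM=\begin{pmatrix}J&0\\\partial q&U\end{pmatrix},\qquad
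\mathcal T=\begin{pmatrix}0&\Theta\\0&0\end{pmatrix}.
$$
Then $\mathcal C$ is odd, $\Theta$ is even, and $\|\mathcal A\|_s+\|\mathcal C\|_{s-1}+\|\Theta\|_{s'}\lesssim|Z|_r$. Since $\sM$ is close to the identity, $T_{\sM^{-1}}$ and $T_{U^{-1}}$ have uniformly bounded inverses on $H^t$ for $t=1,\dots,s+1$. We want both errors
$$
E=\partial_\alpha W-Z\circ K+(\lambda,0),\qquad E'=\partial_\alpha U-\mathcal CU
$$
to vanish. Block multiplication gives
\begin{equation}\label{Frame}
\partial_\alpha\sM=\mathcal A\sM-\sM\mathcal T+\mathcal E,
\end{equation}
where the first $n$ columns of $\mathcal E$ form $\partial E$ and the last $N$ columns form $\binom{0}{E'}$. Hence
$$
\partial_\alpha(\sM^{-1})=-\sM^{-1}\mathcal A+\mathcal T\sM^{-1}-\sM^{-1}\mathcal E\sM^{-1},\qquad
\partial_\alpha(U^{-1})=-U^{-1}\mathcal C-U^{-1}E'U^{-1}.
$$
The lower left block of $\sM^{-1}$ is odd, so $T_{\sM^{-1}}(\lambda,0)=(\Avg(J^{-1})\lambda,0)$. The Leibniz rule now yields
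\begin{align}
(\partial_\alpha-T_{\mathcal T})T_{\sM^{-1}}W+(\Avg(J^{-1})\lambda,0)-\fF
&=T_{\sM^{-1}}E-T_{\sM^{-1}\mathcal E\sM^{-1}}W,\label{Id1}\\
\partial_\alpha T_{U^{-1}}V-\fF'&=T_{U^{-1}}E'-T_{U^{-1}E'U^{-1}}V,\label{Id2}
\end{align}
where
$$
\begin{aligned}
\fF&=T_{\sM^{-1}}(Z\circ K-T_{\mathcal A}W)+\RCM(\sM^{-1},\mathcal A)W-\RCM(\mathcal T,\sM^{-1})W,\\
\fF'&=T_{U^{-1}}(\mathcal C+\mathcal CV-T_{\mathcal C}V)+\RCM(U^{-1},\mathcal C)V.
\end{aligned}
$$
Neither remainder contains $\alpha$; this is why the constants do not depend on $|\alpha|$. By Proposition \ref{Para},
\begin{equation}\label{Gain}
\|\fF\|_{s+2n+1}+\|\fF'\|_{s-1}\lesssim|Z|_r.
\end{equation}
In $\fF=(\fF_1,\fF_2)\in\xR^n\times\xR^N$, the first component is even and the second is odd. The matrix $\fF'$ is odd.

\smallskip\noindent
\textbf{Step 2: Solving the parahomological equations.}

We make the left-hand sides of (\ref{Id1}) and (\ref{Id2}) vanish. Given $(W,V)\in\mathcal B$ and $\mu\in\xR^N$, set
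\begin{equation}\label{Ydef}
Y_2=\partial_\alpha^{-1}\fF_2+\mu,\qquad
Y_1=\partial_\alpha^{-1}\big(\fF_1+T_\Theta Y_2-\Avg(J^{-1})\lambda\big),
\end{equation}
where $\lambda$ is chosen so that the bracket has mean zero. Define
$$
\tilde W=(\tilde p,\tilde q)=(T_{\sM^{-1}})^{-1}(Y_1,Y_2),\qquad
\tilde V=(T_{U^{-1}})^{-1}\partial_\alpha^{-1}\fF'.
$$
The only effect of $\mu$ on $\tilde W$ is to add the constant $(\Avg U^{-1})^{-1}\mu$ to $\tilde q$. We fix $\mu$ by requiring $\tilde q(0)=0$. The pair $(\tilde W,\tilde V)$ has the required parities, and (\ref{Gain}) gives
\begin{equation}\label{Size}
\|\tilde W\|_{s+1}+\|\tilde V\|_{s'+1}+|\lambda|\lesssim|Z|_r.
\end{equation}
Thus, for small $\eta_0$, the map $(W,V)\mapsto(\tilde W,\tilde V)$ sends $\mathcal B$ into a compact subset of $\mathcal B$. The remainders $\fF,\fF'$ are continuous from $\mathcal B$ to $H^1$, hence to $H^{s+2n}$ and $H^{s-2}$ by interpolation with (\ref{Gain}). The paraproduct operators depend continuously on $(W,V)$ in operator norm. So the map is continuous, and Schauder's theorem gives a fixed point.

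At the fixed point, (\ref{Id2}) implies $\|E'\|_n\lesssim|E'|_{L^\infty}\|V\|_n\lesssim\eta_1\|E'\|_n$, so $E'=0$. Then (\ref{Id1}) implies $\|E\|_{n+1}\lesssim\eta_1|\partial E|_{L^\infty}\lesssim\eta_1\|E\|_{n+1}$, so $E=0$. This proves (\ref{Inv}).

\smallskip\noindent
\textbf{Step 3: Additional regularity.}

Suppose $W\in H^t$ with $t\geq s$. Proposition \ref{Para} gives $\fF\in H^{t+2n+1}$, with no further regularity required of $V$. By (\ref{Ydef}), $Y=T_{\sM^{-1}}W$ lies in $H^{t+1}$, and hence so does $W=T_\sM Y-\RCM(\sM,\sM^{-1})W$. By induction $W$ is smooth.

\subsection{Lipschitz Dependence}
Let $(W_1,\lambda_1)$ and $(W_2,\lambda_2)$ be solutions obtained as above. Put $h=W_2-W_1$ and $\lambda'=\lambda_2-\lambda_1$, and let $\mathcal A,\sM,\mathcal T$ belong to the first solution. Then $(\partial_{\alpha_1}-\mathcal A)h+(\lambda',0)=g$, where
$$
g=\partial_{\alpha_1-\alpha_2}W_2+(Z_2-Z_1)\circ K_2+\big(Z_1\circ K_2-Z_1\circ K_1-\mathcal Ah\big).
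$$
Write $h=\sM y$. Then $y(0)=0$, and (\ref{Frame}) with $\mathcal E=0$ gives
$$
\partial_{\alpha_1}y-\mathcal Ty=\sM^{-1}\big(g-(\lambda',0)\big).
$$
The second component yields $\|y_2\|_{2n}\lesssim\|g\|_{3n}+|\lambda'|$. The mean of the first component yields $|\lambda'|\lesssim\|g\|_{3n}+\eta_0\|y_2\|_{2n}$, so $|\lambda'|\lesssim\|g\|_{3n}$. The first component then bounds $\|y_1\|_n$. Altogether,
$$
\|h\|_n+|\lambda'|\lesssim\|g\|_{3n}\lesssim|Z_2|_r|\alpha_1-\alpha_2|+|Z_1-Z_2|_r+\|h\|_{3n}^2.
$$
By (\ref{Size}), $\|h\|_{3n}^2\leq\|h\|_n\|h\|_{5n}\lesssim\eta_0\|h\|_n$, so the last term can be absorbed. This proves (\ref{Lip}) and completes the proof of Theorem \ref{KAM}.

\section{Analysis at a Simple Resonance}\label{sec:4}
Fix $k\in\xP$ and $\delta\in\xR$. Choose $\mathsf S\in GL_n(\xZ)$ with first row $k$, and write
\begin{equation}\label{Coord}
\mathsf Sx=(\theta,y)\in\xT\times\xT^{n-1},\qquad\mathsf S\omega=(\eps\delta,\beta).
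\end{equation}
In these coordinates the field (\ref{Char}), divided by $\eps$, is $\mathcal Y=\eps^{-1}\beta\cdot\nabla_y+Y$, where $Y$ is reversible and independent of $\eps$ and $\beta$. The $(\theta,z)$ components of the mean $\bar Y$ of $Y$ over $y$ form the system
\begin{equation}\label{Avg}
\dot\theta=\delta+a_k(\theta,z),\qquad\dot z=G_k(\theta,z).
\end{equation}
We say that a property holds \emph{for most $\beta$} if, in every ball of $\xR^{n-1}$, it holds outside a set whose measure tends to $0$ with $\eps$. When $n=1$ the variables $y,\beta$ are absent, $\mathcal Y$ is the field (\ref{Avg}), and Proposition \ref{Persist} below is trivial.

\subsection{Persistence of a Periodic Orbit}
\begin{proposition}\label{Persist}
Suppose the orbit of the origin under (\ref{Avg}) is nonconstant and periodic in $\xT\times\xR^N$, with minimal period $2\pi/\nu_0$. Write it as $(\vartheta_0,\zeta_0)(\nu_0t)$. Then there is a smooth $\upsilon_0:\xT\to\xR^{n-1}$ such that, for every $\eta>0$ and for most $\beta$, the field $\mathcal Y$ has an invariant torus at $C^1$ distance at most $\eta$ from
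$$
K^0(\varphi,y)=\big(\vartheta_0(\varphi),\,y+\upsilon_0(\varphi),\,\zeta_0(\varphi)\big).
$$
\end{proposition}
\begin{proof}
Let $n\geq2$. Fix a closed ball $B'\subset\xR^{n-1}$ and $\gamma>0$. Let $B'_\gamma$ be the set of $\beta\in B'$ with $|\beta\cdot\ell|\geq\gamma|\ell|^{-n}$ for all $\ell\in\xZ^{n-1}\setminus\{0\}$. Since $|B'\setminus B'_\gamma|=O(\gamma)$, it suffices to find the torus for all $\beta\in B'_\gamma$ outside a set of measure $O(\eps)$, with constants depending on $\gamma$. We restrict $z$ to a large ball containing the orbit. A \emph{smooth family} is an object that is jointly smooth in the phase variables, in $\beta\in B'$, and in $\eps$ near $0$.

\smallskip\noindent
\textbf{Step 1: Averaging.}

Take an odd $\phi\in C^\infty(\xR)$ with $\phi(t)=1/t$ for $|t|\geq1$. Let $\bm L(\beta)$ be the Fourier multiplier in $y$ with symbol $-\ii\gamma^{-1}|\ell|^n\phi(\gamma^{-1}|\ell|^n\beta\cdot\ell)$. It maps real smooth families to real smooth families and reverses parity. For $\beta\in B'_\gamma$ it inverts $\beta\cdot\nabla_y$ on functions of mean zero in $y$.

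Suppose that for $\beta\in B'_\gamma$ the field has been brought to the form
\begin{equation}\label{NF}
\eps^{-1}\beta\cdot\nabla_y+\bar Y_m+\eps^mY_m.
\end{equation}
Here $\bar Y_m,Y_m$ are reversible smooth families, $\bar Y_m$ is independent of $y$ and equals $\bar Y$ at $\eps=0$, and $Y_m$ has mean zero in $y$. This holds for $m=0$. Let $\chi$ be $\bm L(\beta)Y_m$ minus its value at the origin. The map $\Phi_m=\Id+\eps^{m+1}\chi$ fixes the origin and commutes with $\iota$. For $\beta\in B'_\gamma$ it pulls (\ref{NF}) back to
$$
\eps^{-1}\beta\cdot\nabla_y+(D\Phi_m)^{-1}\big((\bar Y_m+\eps^mY_m)\circ\Phi_m-\eps^mY_m\big).
$$
The second term is defined for all $\beta\in B'$, and equals $\bar Y_m$ plus $\eps^{m+1}$ times a reversible smooth family. Separating the mean in $y$ of the latter gives (\ref{NF}) with $m+1$. We stop at $m=4$ and denote by $\Phi=\Id+O(\eps)$ the composite map.

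\smallskip\noindent
\textbf{Step 2: An angle along the orbit.}

By reversibility, the orbit of a point $(0,w)$ at time $-t$ is the reflection of the same orbit at time $t$. Hence at time $\pi/\nu_0$ the given orbit lies in $\{\theta\in\pi\xZ\}$. The $z$ component of (\ref{Avg}) vanishes on this set, so the orbit crosses it transversally, both at that time and at time $0$.

Now consider the $(\theta,z)$ part of $\bar Y_4$. By the implicit function theorem, for small $w$ and $\eps$ the orbit of $(0,w)$ meets $\{\theta\in\pi\xZ\}$ at a time $\pi/\nu$, with $\nu=\nu(w;\eps,\beta)$ smooth and $\nu(0;0,\beta)=\nu_0$. By reversibility this orbit is $2\pi/\nu$-periodic. Write it as $(\vartheta,\zeta)(\nu t,w)$. Transversality at time $0$ shows that $(\varphi,w)\mapsto(\vartheta,\zeta)(\varphi,w)$ is a local diffeomorphism.

The $y$ component of $\bar Y_4$ along the orbit is an even function $d(\varphi,w)$. Let $\bar d(w)$ be its mean, and let $\upsilon$ be the odd solution of $\nu\partial_\varphi\upsilon=d-\bar d$. The local diffeomorphism $\Psi(\varphi,y,w)=(\vartheta,y+\upsilon,\zeta)$ fixes the origin and commutes with $\iota$. It pulls (\ref{NF}) with $m=4$ back to
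$$
\big(\nu(w),\ \beta/\eps+\bar d(w),\ 0\big)+\eps^4\Psi^*Y_4.
$$
The objects $\nu,\bar d,\Psi$ are smooth families, and they do not depend on $\beta$ at $\eps=0$. Let $d_0$ and $\upsilon_0$ be the values of $\bar d$ and $\upsilon$ at $\eps=0$, $w=0$.

\smallskip\noindent
\textbf{Step 3: The frequency map.}

Replace $w$ by $\eps^2w$ and multiply the field by $c_0=2/\nu_0$. It becomes $(\hat\alpha(\beta),0)+Z_\beta$, where $Z_\beta$ is reversible and
$$
\hat\alpha(\beta)=c_0\big(\nu(0;\eps,\beta),\ \beta/\eps+\bar d(0;\eps,\beta)\big),\qquad
|Z_\beta|_r+|\partial_\beta Z_\beta|_r=O(\eps^2).
$$
By Theorem \ref{KAM}, the function $\lambda(\alpha,Z_\beta)$ on $\fD\times B'$ has supremum and Lipschitz constant $O(\eps^2)$. Extend it to a function $\lambda(\alpha,\beta)$ on $\xR^n\times B'$ with bounds of the same order. By the Banach fixed point theorem, the equation $\alpha=\hat\alpha(\beta)+\lambda(\alpha,\beta)$ has a unique solution $\alpha(\beta)$, with Lipschitz constant $O(1/\eps)$. Hence $\lambda(\alpha(\beta),\beta)$ has Lipschitz constant $O(\eps)$, and
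\begin{equation}\label{Freq}
\alpha(\beta)=\big(2,\ c_0(\beta/\eps+d_0)\big)+e(\beta),\qquad\sup|e|+\operatorname{Lip}e=O(\eps).
\end{equation}
If $\beta\in B'_\gamma$ and $\alpha(\beta)\in\fD$, then Theorem \ref{KAM} provides the invariant torus $\Phi\circ\Psi\circ(\Id+p,\eps^2q)$ of $\mathcal Y$. It equals $K^0+O(\eps)$ in $C^1$.

\smallskip\noindent
\textbf{Step 4: Measure estimate.}

Let $j=(j_1,\ell)\in\xZ^n\setminus\{0\}$. If $\ell=0$, then $|\alpha(\beta)\cdot j|\geq1$ by (\ref{Freq}). Suppose that $\ell\neq0$ and that $|\alpha(\beta)\cdot j|<1$ somewhere in $B'$. Then $|j_1|\lesssim|\ell|/\eps$, so $j\cdot e$ has Lipschitz constant $O(|\ell|)$. For small $\eps$, the function $\alpha(\beta)\cdot j$ therefore increases at rate at least $c_0|\ell|/(2\eps)$ in the direction of $\ell$. It follows that
$$
|\{\beta\in B':\alpha(\beta)\notin\fD\}|
\lesssim\sum_{\ell\neq0}\frac{\eps}{|\ell|}\sum_{j_1\in\xZ}|(j_1,\ell)|^{-n}
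\lesssim\eps\sum_{\ell\in\xZ^{n-1}\setminus\{0\}}|\ell|^{-n}\lesssim\eps.
$$
This completes the proof.
\end{proof}

\subsection{Existence and Nonexistence in the Resonant Strip}
We call $\delta$ \emph{folded} if the orbit of the origin under (\ref{Avg}) is periodic and $\dot\theta$ takes both signs on it.

\begin{proposition}\label{Strip}
Let $\omega$ be given by (\ref{Coord}).
\begin{enumerate}
\item If $m_k(\delta)<M\leq\infty$, then $\omega\in\fO^M_\eps$ for most $\beta$.
\item If $M<m_k(\delta)$ and $\delta\neq-a_k(0,0)$, then $\omega\notin\fS^M_\eps$ for most $\beta$.
\item If $\delta$ is folded, then $\omega\notin\fS^\infty_\eps$ for most $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The orbit of the origin is the graph of the solution $v$ of (\ref{ResODE}). So $\vartheta_0$ is a diffeomorphism of $\xT$ with $\nu_0\vartheta_0'=c\circ\vartheta_0$, and $K^0_x$ is a diffeomorphism of $\xT^n$. For small $\eta$ the same holds for the torus $K$ of Proposition \ref{Persist}. As $\eta\to0$, the solution $u$ in (\ref{Graph}) tends to $v(k\cdot x)$ in $C^1$, and $\rho$ tends uniformly to $\nu_0/|c(k\cdot x)|$. Dividing $\rho$ by its minimum, we see that $\omega\in\fO^M_\eps$ for small $\eta$.

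(2) By dominated convergence it suffices to prove that, for each rationally independent $\beta$, we have $\omega\notin\fS^M_\eps$ for all small $\eps$. Suppose instead that there are $M$-regular solutions $u_j$, with densities $\rho_j$, for a sequence $\eps_j\to0$. Along a subsequence, $u_j\to u$ uniformly, while $\nabla u_j\to\nabla u$ and $\rho_j\to\rho$ weakly-$*$ in $L^\infty$. The equations give $\beta\cdot\nabla_yu=0$ and $\beta\cdot\nabla_y\rho=0$. Hence $u=v(\theta)$ and $\rho=\rho(\theta)$, with $v(0)=0$, $|k||v'|\leq M$ and $1\leq\rho\leq M$.

Next test both equations against functions of $\theta$ alone. This removes the terms with $\beta\cdot\nabla_y$, so we may divide by $\eps_j$ before passing to the limit. With $c(\theta)=\delta+a_k(\theta,v(\theta))$ we obtain, almost everywhere,
$$
cv'=G_k(\theta,v),\qquad\rho c=\text{constant}.
$$
The constant is not zero, because $c$ is continuous and $c(0)\neq0$. Thus $c$ never vanishes, $\max|c|\leq M\min|c|$, and $v\in C^1$. So $m_k(\delta)\leq M$, a contradiction.

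(3) The map $K^0$ is an immersion, and $\det\partial K^0_x=\vartheta_0'$ takes both signs. For small $\eta$ the torus $K$ has the same two properties, so $\partial K_x$ is singular at some point.

Suppose $u$ is a Lipschitz solution with $u(0)=0$. The flow of $\mathcal V_u$ is bi-Lipschitz, so $\frac{d}{dt}u(x(t))=\eps G(x(t),u(x(t)))$ along almost every trajectory, and by continuity along all of them. The graph of $u$ is therefore invariant under (\ref{Char}). It contains the closure $K(\xT^n)$ of the orbit of the origin, that is, $K_z=u\circ K_x$. As $u$ is Lipschitz, $\ker\partial K_x\subset\ker\partial K_z$ at every point. This contradicts the fact that $K$ is an immersion.
\end{proof}

\begin{lemma}\label{Cons}
If $N=1$, $F=0$ and $X=X(z)$, then almost every $\delta$ with $m_k(\delta)=\infty$ is folded.
\end{lemma}
\begin{proof}
Put $\mathsf a(z)=\int_0^za_k$ and $\mathsf f(\theta)=\int_0^\theta f_k$. The latter is periodic because $f_k$ is odd. The orbit of the origin lies in the level set $\Gamma=\{\delta z+\mathsf a(z)-\mathsf f(\theta)=0\}$ of the Hamiltonian of (\ref{Avg}). We discard the following values of $\delta$:
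\begin{itemize}
\item the value $-a_k(0)$, and the critical values of $(\mathsf f(\theta)-\mathsf a(z))/z$ on $\{z\neq0\}$;
\item the at most two values for which $\delta z+\mathsf a(z)$ is bounded on a half-line;
\item the critical values of $-a_k$.
\end{itemize}
They form a null set by Sard's theorem. After the first exclusion $\Gamma$ contains no equilibrium, and after the second its component through the origin is compact. So the orbit is periodic. If $\dot\theta=\delta+a_k(z)$ vanishes on it, then $\ddot\theta=a_k'(z)\dot z\neq0$ there, and $\delta$ is folded. Otherwise the orbit reaches $\theta=\pm\pi$ and closes up there by reversibility. It is then the graph of a solution of (\ref{ResODE}), and $m_k(\delta)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec:5}
Write $B_R=\bar B(0,R)$.

\smallskip\noindent
\textbf{Step 1: Covering the excluded set.}

Apply Theorem \ref{KAM} to $Z=(X,G)/\Lambda$, where $\Lambda$ is a large constant independent of $\eps$. By (\ref{Inv}) and (\ref{Lip}), $\lambda(\cdot,Z)$ extends from $\fD$ to a $\frac12$-Lipschitz map $\lambda$ on $\xR^n$ with $|\lambda|\leq1$. Then $\Xi=\Id-\lambda$ is a $\frac32$-Lipschitz homeomorphism of $\xR^n$. For $\omega\in\Lambda\eps\,\Xi(\fD)$, equation (\ref{Inv}) gives an invariant torus of (\ref{Char}) with $|W|_{C^1}=O(1/\Lambda)$. By (\ref{Graph}), $\omega\in\fO^M_\eps$ if $\Lambda$ is large enough in terms of $M$. Therefore
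$$
\xR^n\setminus\fO^M_\eps\subset\bigcup_{k\in\xP}\mathcal N_k,\qquad
\mathcal N_k=\Lambda\eps\,\Xi\big(\{\alpha:|\alpha\cdot k|<|k|^{-n}\}\big).
$$
The set in braces is a strip of width $2|k|^{-n-1}$. Hence
\begin{equation}\label{Tail}
\mathcal N_k\subset\{|k\cdot\omega|\leq2\Lambda|k|\eps\},\qquad
|\mathcal N_k\cap B_R|\leq C_n\Lambda\eps(R+\Lambda\eps)^{n-1}|k|^{-n-1}.
\end{equation}
Summing over $k$ proves the inequality of item (1) for $R\geq\Lambda\eps$. For $R<\Lambda\eps$ it follows from $|B_R|\leq C_n\Lambda\eps R^{n-1}$.

\smallskip\noindent
\textbf{Step 2: The contribution of one strip.}

For $D>0$ let $\Sigma_k=B_R\cap\{|k\cdot\omega|\leq D\eps\}$. In the coordinates (\ref{Coord}) we have $d\omega=\eps\,d\delta\,d\beta$. For fixed $\delta$, the set of $\beta$ with $\omega\in B_R$ stays in a fixed ball, and its measure tends to $\mathsf v_{n-1}R^{n-1}/|k|$. By Fubini's theorem, Fatou's lemma and Proposition \ref{Strip},
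\begin{align}
\limsup_{\eps\to0}\eps^{-1}|\Sigma_k\setminus\fO^M_\eps|
&\leq\frac{\mathsf v_{n-1}R^{n-1}}{|k|}\,|\{m_k\geq M\}|&&(M\leq\infty),\label{Up}\\
\liminf_{\eps\to0}\eps^{-1}|\Sigma_k\setminus\fS^M_\eps|
&\geq\frac{\mathsf v_{n-1}R^{n-1}}{|k|}\,|\{m_k>M\}\cap[-D,D]|&&(M<\infty).\label{Low}
\end{align}
For scalar conservation laws, Lemma \ref{Cons} and Proposition \ref{Strip}(3) give (\ref{Low}) for $M=\infty$ as well, with $\{m_k=\infty\}$ on the right.

\smallskip\noindent
\textbf{Step 3: Summation.}

Fix $L$ and take $D\geq2\Lambda L$. Two different strips $\Sigma_k$ intersect in a set of measure $O(\eps^2)$. We add (\ref{Low}) over $|k|\leq L$, let $D\to\infty$, and then let $L\to\infty$. This gives
$$
\liminf_{\eps\to0}\eps^{-1}|B_R\setminus\fS^M_\eps|\geq\kappa_MR^{n-1}
$$
for every finite $M$, and for $M=\infty$ in the case of conservation laws. In view of Step 1, $\kappa_\infty\leq\kappa_M<\infty$.

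For the upper bound, the sets $\mathcal N_k\cap B_R$ with $|k|\leq L$ lie in $\Sigma_k$, and the others have total measure $O(\eps/L)$ by (\ref{Tail}). Adding (\ref{Up}) over $|k|\leq L$ and letting $L\to\infty$, we get
$$
\limsup_{\eps\to0}\eps^{-1}|B_R\setminus\fO^M_\eps|\leq\mathsf v_{n-1}R^{n-1}\sum_{k\in\xP}\frac{|\{m_k\geq M\}|}{|k|}.
$$
The right-hand side equals $\kappa_MR^{n-1}$ if $M=\infty$. It does so for finite $M$ unless some set $\{m_k=M\}$ has positive measure, which happens for at most countably many $M$. Since $\fO^M_\eps\subset\fS^M_\eps$, Theorem \ref{Main} follows.

\part{Obstructions for Matrix Principal Parts}\label{Part2}

\section{Curved Characteristic Cones}\label{sec:6}
\subsection{The Nonsolvability Theorem}
Let $S_1,\dots,S_n$ be constant real symmetric matrices, and write $S(\xi)=\sum_l\xi_lS_l$.

\begin{definition}
A \emph{ray} of $S$ is a pair $(\xi,\Omega)\in\xR^n\times\xR^n$ with $|\xi|=1$ and $\Omega\neq0$, such that the orthogonal projector $\Pi$ onto $\ker S(\xi)$ is nonzero and $\Pi S_l\Pi=\Omega_l\Pi$ for all $l$. We call $S$ \emph{curved} if there is a smooth curve of rays $(\xi(s),\Omega(s))$ along which $\operatorname{rank}\Pi$ is constant and $\Omega(s),\Omega'(s)$ are linearly independent.
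\end{definition}

Enumerate $\xZ^n\setminus\{0\}$ as $k_1,k_2,\dots$ in order of nondecreasing length, and put
$$
b(x)=\sum_{m\geq1}3^{-m}\sin(k_m\cdot x).
$$
This function is smooth because $|k_m|\leq m$. It is odd, and $|b|\leq1/2$.

\begin{theorem}\label{NoSol}
There is a smooth odd $f:\xT^n\to\xR^N$ such that, for every curved $S$, the equation $Lu:=S(\partial)u+bu=f$ has no distribution solution on $\xT^n$.
\end{theorem}

Theorem \ref{Fail}(1) follows from Theorem \ref{NoSol} and the next lemma.

\begin{lemma}\label{Curved}
Let $n\geq3$ and let $A_1,\dots,A_n$ be symmetric matrices that do not all commute. For $\omega$ outside a finite union of hyperplanes and all sufficiently small $\eps$, the symbol $S(\xi)=\eps^{-1}(\omega\cdot\xi)I_N+A(\xi)$ is curved.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the open cone on which $A(\xi)$ has the maximal number of distinct eigenvalues. On $\mathcal G$ the eigenvalues and eigenprojectors are locally smooth. The complement of $\mathcal G$ lies in the zero set of a nonzero polynomial, so it contains only finitely many hyperplanes.

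Some entry $\varpi(\xi,\zeta)$ of $[A(\xi),A(\zeta)]$ is a nonzero alternating form. For $\omega\neq0$, it vanishes on $\omega^\perp$ exactly when $\omega\wedge\varpi=0$. This linear condition defines a proper subspace, because for $n\geq3$ any two vectors lie in some $\omega^\perp$. Thus, for $\omega$ outside finitely many hyperplanes, $\omega^\perp$ meets $\mathcal G$ and the matrices $A(\xi)$, $\xi\in\omega^\perp$, do not all commute.

We use the theorem of Motzkin and Taussky \cite{MT}: two Hermitian matrices $H_1,H_2$ commute if the eigenvalues of $t_1H_1+t_2H_2$ are linear forms in $(t_1,t_2)$. Suppose all eigenvalues of $A$, restricted to a small ball of $\omega^\perp\cap\mathcal G$, had zero Hessian. By homogeneity they would be linear there. The characteristic polynomial would then split into linear factors on all of $\omega^\perp$, contradicting that theorem. So there are an eigenvalue $\mu$ and vectors $\xi_*\in\omega^\perp\cap\mathcal G$, $\zeta\in\omega^\perp$ with $\mu''(\xi_*)(\zeta,\zeta)\neq0$.

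For small $s$ and $\eps$, the implicit function theorem gives a solution $\xi(s)=\xi_*+s\zeta+\tau(s,\eps)\omega$ of $\omega\cdot\xi+\eps\mu(\xi)=0$, with $\tau(s,0)=0$. Put $\Omega(s)=\omega/\eps+\nabla\mu(\xi(s))$, which is nonzero for small $\eps$. The kernel of $S(\xi(s))$ is the eigenspace of $\mu$. Differentiating $A\Pi=\mu\Pi$ gives $\Pi A_l\Pi=(\partial_l\mu)\Pi$, so $(\xi/|\xi|,\Omega)$ is a ray. Finally $\Omega\cdot\xi'=0$, whereas $\Omega'\cdot\xi'=\mu''(\xi)(\xi',\xi')\neq0$. Hence $\Omega$ and $\Omega'$ are independent.
\end{proof}

\begin{remark}
For the two-dimensional wave system $A(\xi)=\left(\begin{smallmatrix}\xi_1&\xi_2\\\xi_2&-\xi_1\end{smallmatrix}\right)$ and $\omega_3\neq0$, one can take $\Omega(s)=\omega/\eps+(\cos s,\sin s,0,\dots,0)$. In this case there is no solution for any $\eps>0$.
\end{remark}

\subsection{Nearly Resonant Directions}
\begin{lemma}\label{Dir}
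Let $\Omega(s)$ be a smooth curve on an open interval, with $\Omega,\Omega'$ independent. There are $s_*$ and $c>0$ such that, for every large $T$,
$$
\int_0^Tb(t\Omega(s))\,dt\leq-cT
$$
for all $s$ in an interval $I_T$ of length at least $c/T$, on which $|s-s_*|=O(1/T)$.
\end{lemma}
\begin{proof}
For a suitable real vector $k$, the function $k\cdot\Omega(s)$ has a simple zero. This property is open in $k$ and invariant under scaling, so it holds for some integer vector. Let $m$ be the least index for which $\mu_m(s)=k_m\cdot\Omega(s)$ has a simple zero $s_*$. Let $I_T$ be the interval near $s_*$ on which $-\pi\leq T\mu_m\leq-3$. We have
$$
\int_0^Tb(t\Omega(s))\,dt=\sum_{l\geq1}3^{-l}\,\frac{1-\cos T\mu_l(s)}{\mu_l(s)},
$$
and each fraction is bounded in modulus by $\min(T,\,2/|\mu_l|,\,T^2|\mu_l|)$. For $l<m$, either $\mu_l(s_*)\neq0$ or $\mu_l=O(T^{-2})$ on $I_T$. These terms are therefore $O(1)$. The term $l=m$ is at most $-3^{-m}T(1-\cos3)/\pi\leq-0.6\cdot3^{-m}T$. The terms $l>m$ add up to at most $0.5\cdot3^{-m}T$.
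\end{proof}

\subsection{Beams for the Adjoint Equation}
Let $L^*=-S(\partial)+b$. Given a ray, let $S^+$ be the inverse of $S(\xi)$ on $\ker\Pi$, extended by zero. We say that the ray has \emph{size at most $j$} if $|S_l|$, $|S^+|$, $|\Omega|$ and $|\Omega|^{-1}$ are all at most $j$.

\begin{lemma}\label{Beam}
Let $j\geq1$ be an integer and let $\lambda$ be large in terms of $j$. Put $T=4j^2\log\lambda$ and $\sigma=\lambda^{-1/8}$. Let $(\xi,\Omega)$ be a ray of size at most $j$ with $\int_0^Tb(t\Omega)\,dt\leq-T/j$, and let $\mathsf r\in\ker S(\xi)$ be a real unit vector. Then there is $v\in C_0^\infty(\xR^n,\xC^N)$, supported within distance $\sigma$ of $\{t\Omega:|t|\leq T+1\}$, such that:
\begin{enumerate}
\item $|L^*v|_{C^j}\leq C_j\lambda^{-3j}$;
\item $|v(x)-e^{\ii\lambda\xi\cdot x}\mathsf r|\leq C_j\lambda^{-1/2}$ for $|x|\leq1/\lambda$;
\item $|v|\leq C_j\lambda^{2j^2}$, and $|\int g\cdot v|\leq C_{j,g}\lambda^{-3j}$ for every smooth periodic $g$.
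\end{enumerate}
The constants do not depend on $S$, on the ray, or on $\mathsf r$.
\end{lemma}
\begin{proof}
Write $x=t\Omega+y$ with $y\perp\Omega$, and put $\Phi(x)=\int_0^tb(t'\Omega+y)\,dt'$. For $|t|\leq T+1$, all derivatives of $\Phi$ are $O(T)$, hence $O(1/\sigma)$. We have
$$
-L^*\big(e^{\ii\lambda\xi\cdot x+\Phi}a\big)=e^{\ii\lambda\xi\cdot x+\Phi}\big(\ii\lambda S(\xi)+\mathcal L\big)a,\qquad
\mathcal L=S(\partial)+S(\nabla\Phi)-b.
$$
Since $\Omega\cdot\nabla\Phi=b$, we have $\Pi\mathcal L\Pi=\Pi\partial_t$. Take a radial cutoff $\chi$, supported in the unit ball and equal to $1$ near $0$. Define $a_0=\chi(y/\sigma)\mathsf r$ and
$$
(1-\Pi)a_{l+1}=\ii S^+\mathcal La_l,\qquad
\Pi a_{l+1}=-\int_0^t\Pi\mathcal L(1-\Pi)a_{l+1}\,dt'.
$$
By induction, $\Pi\mathcal La_l=0$ and $\ii S(\xi)a_{l+1}+\mathcal La_l=0$, and $a_l$ is supported in $\{|y|\leq\sigma\}$. Each application of $\mathcal L$ and each integration costs a factor $O(1/\sigma)$. Hence $\partial^\gamma a_l=O(\sigma^{-3l-|\gamma|})$ for $|t|\leq T+1$.

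Let $\chi_T(t)$ equal $1$ for $|t|\leq T$ and $0$ for $|t|\geq T+1$, with derivatives bounded independently of $T$. Put
$$
v=\chi_T(t)\,e^{\ii\lambda\xi\cdot x+\Phi}\sum_{l=0}^m\lambda^{-l}a_l.
$$
On the support of $v$ we have $e^\Phi\leq e^{(T+1)/2}=O(\lambda^{2j^2})$. The function $L^*v$ consists of two terms. The first contains $\lambda^{-m}\mathcal La_m$ and has $C^j$ norm $O(\lambda^{j+2j^2+(1-5m)/8})$. This is $O(\lambda^{-3j})$ if $m$ is large in terms of $j$.

The second term contains $\chi_T'$. Because $b$ is odd, $\Phi(-T\Omega)=\Phi(T\Omega)\leq-4j\log\lambda$. Since $|\partial_t\Phi|\leq1/2$ and $\sigma|\nabla_y\Phi|=O(1)$, we have $e^\Phi=O(\lambda^{-4j})$ on the support of this term. Its $C^j$ norm is thus $O(\lambda^{-3j})$, which proves (1).

For $|x|\leq1/\lambda$ we have $a_0=\mathsf r$, $\Phi=O(1/\lambda)$ and $\lambda^{-l}a_l=O(\lambda^{-5l/8})$. This gives (2). Finally, $\partial^\gamma(e^{-\ii\lambda\xi\cdot x}v)=O(\lambda^{2j^2}\sigma^{-|\gamma|})$. Each integration by parts in the direction $\xi$ gains a factor $\lambda^{-7/8}$, and (3) follows.
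\end{proof}

\subsection{Proof of Theorem \ref{NoSol}}\mbox{}

\smallskip\noindent
\textbf{Step 1: The forcing term.}

Fix an even smooth $\psi\geq0$ of integral $1$, supported in the unit ball. Let $(l_j,i_j)$ take every value in $\{1,\dots,n\}\times\{1,\dots,N\}$ infinitely often. Given numbers $\lambda_j\geq2^j$, let $f_j$ be the periodization of $\lambda_j^n(\partial_{l_j}\psi)(\lambda_jx)e_{i_j}$, where $e_1,\dots,e_N$ is the standard basis. Put
$$
f=\sum_{j\geq1}\lambda_j^{-j}f_j.
$$
This function is odd. It is smooth because $|f_j|_{C^m}\leq C(m)\lambda_j^{n+m}$.

Call \emph{$j$-beam} any function given by Lemma \ref{Beam} for the pair $(j,\lambda_j)$, and let $T_j,\sigma_j$ be the corresponding parameters. We choose the $\lambda_j$ one after another, so large that the lemma applies and:
\begin{enumerate}
\item[(a)] $\sigma_jT_j^{n+1}\leq1/j$, $\ C_j\lambda_j^{-1/2}\leq1/j$ and $C_jT_j\leq\lambda_j$;
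\item[(b)] $|\int\sum_{m<j}\lambda_m^{-m}f_m\cdot v|\leq\lambda_j^{-2j}$ for every $j$-beam $v$;
\item[(c)] $\lambda_j^{-j}|\int f_j\cdot v|\leq2^{-j}\lambda_m^{-2m}$ for every $m<j$ and every $m$-beam $v$.
\end{enumerate}
Condition (b) can be met by Lemma \ref{Beam}(3). Condition (c) can be met because $\|f_j\|_{L^1(\xT^n)}$ is bounded independently of $\lambda_j$, while the $m$-beams are uniformly bounded and have uniformly bounded supports. No choice depends on $S$.

\smallskip\noindent
\textbf{Step 2: Choice of the ray.}

Let $S$ be curved, and take $s_*$ and $c$ from Lemma \ref{Dir}. Choose a continuous unit vector $\mathsf r(s)\in\ker S(\xi(s))$ near $s_*$, and indices with $\xi_l(s_*)\mathsf r_i(s_*)\neq0$. Consider large $j$ with $(l_j,i_j)=(l,i)$. Then Lemma \ref{Beam} applies to every $s\in I_{T_j}$.

We claim that for some $s\in I_{T_j}$ the segment $\{t\Omega(s):|t|\leq T_j+1\}$ stays at distance greater than $2\sigma_j$ from $2\pi\xZ^n\setminus\{0\}$. Only $O(T_j^n)$ lattice points are relevant. Since $s\mapsto\Omega/|\Omega|$ is an embedding near $s_*$, each of them excludes a set of $s$ of measure $O(\sigma_j)$. By (a) the total is $O(1/(jT_j))$, which is less than $|I_{T_j}|$ for large $j$. This proves the claim. Let $v$ be the $j$-beam for such an $s$.

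\smallskip\noindent
\textbf{Step 3: Duality.}

Of the bumps that make up $f_j$, only the one at the origin meets the support of $v$. By Lemma \ref{Beam}(2) and (a),
$$
\int_{\xR^n}f_j\cdot v=-\ii\,\xi_l(s)\mathsf r_i(s)\int\psi(x)\cos(\xi(s)\cdot x)\,dx+O(1/j).
$$
The last integral is at least $\cos1$. Together with (b) and (c), this gives $|\int f\cdot v|\geq c'\lambda_j^{-j}$ for all large $j$ under consideration, with $c'>0$ independent of $j$.

Suppose that $Lu=f$ for a periodic distribution $u$. Then $u$ has finite order, and the support of $v$ meets $O(T_j)$ period cells. So for large $j$, by Lemma \ref{Beam}(1) and (a),
$$
\Big|\int_{\xR^n}f\cdot v\Big|=|\langle u,L^*v\rangle|\leq C_uT_j|L^*v|_{C^j}\leq C_u\lambda_j^{-2j}.
$$
This contradiction proves Theorem \ref{NoSol}.

\section{Twisted Eigenbundles}\label{sec:7}
We now prove Theorem \ref{Fail}(2). It suffices to treat $N=4$, since $A_2$ and $f$ can be extended by zero. Identify $\xR^4$ with $\xC^2$, so that Hermitian matrices are real symmetric, and write $x=(t,y)$.

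Take $\phi\in C^\infty([0,\pi])$ equal to $0$ near $t=0$ and $t=\pi$, and equal to $\pi$ near $t=\pi/2$. For $0\leq t\leq\pi$ define
$$
A_2(t,y)=\begin{pmatrix}\cos\phi(t)&e^{-\ii my}\sin\phi(t)\\e^{\ii my}\sin\phi(t)&-\cos\phi(t)\end{pmatrix},\qquad
m=\begin{cases}2,&t\leq\pi/2,\\0,&t>\pi/2.\end{cases}
$$
Extend it by $A_2(-t,-y)=A_2(t,y)$. The result is smooth on $\xT^2$ and has eigenvalues $\pm1$. The operator in (\ref{SYS}) is
$$
L=\omega_1\partial_t+\omega_2\partial_y+\tfrac\eps2\big(A_2\partial_y+\partial_y\circ A_2\big).
$$
It is skew-symmetric and anticommutes with the reflection $x\mapsto-x$. Assume $\omega_1\neq0$, and put $a=\omega_2/\omega_1$ and $c=\eps/\omega_1\neq0$. The constants below may depend on $a$ and $c$.

\smallskip\noindent
\textbf{Step 1: The propagator over half a period.}

On each of the intervals $[0,\pi/2]$ and $[\pi/2,\pi]$, and for each $\xi\in\xZ$, the equation $Lv=0$ preserves the functions $v=(w_1e^{\ii\xi y},w_2e^{\ii(\xi+m)y})$. On them it reads
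$$
\dot w=-\ii\Big(\xi(a+cH)+m\big(aP+\tfrac c2(HP+PH)\big)\Big)w,\qquad H(t)=A_2(t,0),\quad P=\diag(0,1).
$$
Let $O(t)$ be the plane rotation by the angle $\phi(t)/2$, so that $O^{-1}HO=H_0:=\diag(1,-1)$. The unknown $O^{-1}w$ solves an equation with generator $-\ii(\xi(a+cH_0)+E(t))$. The matrix $E$ is Hermitian, independent of $\xi$, and diagonal near the endpoints of the interval.

We apply the usual argument for the adiabatic theorem (compare \cite{Kato}). Choose an off-diagonal skew-Hermitian $Q_1(t)$ such that $c[H_0,Q_1]+E$ is diagonal. Conjugation by $\exp(Q_1/\xi)$ reduces the off-diagonal part of the generator to $O(|\xi|^{-1})$. A second conjugation by $\exp(Q_2/\xi^2)$, chosen in the same way, reduces it to $O(\xi^{-2})$. Both $Q_1$ and $Q_2$ vanish near the endpoints. Hence the propagator for $O^{-1}w$ across the interval is a diagonal unitary matrix up to $O(\xi^{-2})$. Now $O$ is the identity at one endpoint and exchanges the coordinate axes at the other. So the propagator for $w$ is an antidiagonal unitary matrix up to $O(\xi^{-2})$.

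Let $\mathcal U$ be the propagator from $t=0$ to $t=\pi$, acting on sequences $h:\xZ\to\xC^2$ of Fourier coefficients in $y$. Composing the two intervals, we see that $(\mathcal Uh)(\xi)$ depends only on $h(\xi-2)$, $h(\xi)$ and $h(\xi+2)$. Moreover,
\begin{equation}\label{Shift}
(\mathcal Uh)(\xi)=\big(\tau_1(\xi)h_1(\xi-2),\ \tau_2(\xi)h_2(\xi+2)\big)+O(\xi^{-2})\max_{d\in\{0,\pm2\}}|h(\xi+d)|
\end{equation}
for large $|\xi|$, with $|\tau_1|=|\tau_2|=1$.

\smallskip\noindent
\textbf{Step 2: An odd element of the kernel.}

We look for a bounded odd sequence $h\neq0$ such that $\mathcal Uh$ is odd. The unknowns are $h(1),h(2),\dots$, and the equations are
\begin{equation}\label{Odd}
(\mathcal Uh)(\xi)+(\mathcal Uh)(-\xi)=0,\qquad\xi=0,1,2,\dots
\end{equation}
By (\ref{Shift}), the leading part of the left-hand side is
$$
\diag\big(-\tau_1(-\xi),\tau_2(\xi)\big)h(\xi+2)+\diag\big(\tau_1(\xi),-\tau_2(-\xi)\big)h(\xi-2).
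$$
So there is an integer $\xi_0$ such that, for $\xi>\xi_0$, equation (\ref{Odd}) determines $h(\xi+2)$ from $h(\xi)$ and $h(\xi-2)$, with
$$
|h(\xi+2)|\leq(1+C\xi^{-2})\max\big(|h(\xi)|,|h(\xi-2)|\big).
$$
The equations with $0\leq\xi\leq\xi_0$ are $2(\xi_0+1)$ linear conditions on the $2(\xi_0+2)$ entries of $h(1),\dots,h(\xi_0+2)$. They have a nonzero solution, which we extend by the recursion. It is bounded because $\prod(1+C\xi^{-2})<\infty$.

Let $v$ solve $Lv=0$ for $0\leq t\leq\pi$ with initial Fourier coefficients $h$. Its coefficients stay bounded, so $v\in C([0,\pi];H^{-1}(\xT))$. Both $v(0,\cdot)$ and $v(\pi,\cdot)$ are odd. The extension by $v(-t,-y)=-v(t,y)$ is therefore continuous and periodic in $t$. We have obtained an odd distribution $v\in H^{-1}(\xT^2)$ with $v\neq0$ and $Lv=0$.

\smallskip\noindent
\textbf{Step 3: The forcing term.}

Suppose $u\in H^1$ solves $Lu=\eps f$ with $f$ smooth. By Friedrichs' lemma, its mollifications $u_\eta$ satisfy $Lu_\eta\to\eps f$ in $H^1$. Since $L$ is skew-symmetric, the real pairing $\langle f,v\rangle$ vanishes.

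Let $g_1,g_2,\dots$ enumerate the functions $\sin(k\cdot x)e_i$, with $k\in\xZ^2\setminus\{0\}$ and $1\leq i\leq4$, in order of nondecreasing $|k|$. Put $f=\sum_j\zeta_j2^{-j}g_j$, where the $\zeta_j$ are independent and uniformly distributed on $[0,1]$. Every such $f$ is smooth and odd. Solvability depends on $(\omega,\eps)$ only through $\omega/\eps$. Fix this ratio, with $\omega_1\neq0$. As $v$ is odd and nonzero, $\langle g_j,v\rangle\neq0$ for some $j$, so $\langle f,v\rangle\neq0$ almost surely.

By weak compactness, the pairs $(\omega/\eps,\zeta)$ admitting a solution with $\|u\|_{H^1}\leq C$ form a closed set for each $C$. The set of all solvable pairs is thus measurable. By Fubini's theorem, for almost every $\zeta$ there is no $H^1$ solution for almost every $\omega/\eps$. Any such $\zeta$ gives the required $f$, and Theorem \ref{Fail} is proved.

\end{document}
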